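\documentclass[10pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\mad}{mad}

\begin{document}
\title{A sharp bound on the average degree of edge-chromatic\\ critical multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multigraph of maximum degree $\Delta$ is \emph{$\Delta$-critical} if its
edges cannot be properly colored with $\Delta$ colors, while those of every
proper subgraph can. We prove that every $\Delta$-critical multigraph has
average degree at least $(2\Delta+2)/3$. This confirms a conjecture of Chen,
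Ma, Su, and Wang, which is the multigraph counterpart of Vizing's average degree
conjecture, and the bound is attained for every $\Delta\ge2$. As a consequence,
Shannon's theorem holds with the maximum average degree in place of the maximum
degree: every multigraph $G$ satisfies
$\chi'(G)\le\max\{\Delta(G),\lfloor\frac32\mad(G)\rfloor\}$. The proof works with
boundary states resembling those that L.~Chen and Shan used for Meredith-type extensions of
$3$-critical graphs. We cut the multigraph open at a vertex of small degree and
move the pair of equally colored pendant edges along routes that lead to other
vertices of small degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a loopless multigraph. An \emph{edge $k$-coloring} of $G$ is a
partition of $E(G)$ into $k$ matchings, possibly empty, and $\chi'(G)$ is the
smallest $k$ for which one exists. Clearly $\chi'(G)\ge\Delta(G)$.
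Shannon~\cite{Shannon} proved in 1949 that
$\chi'(G)\le\lfloor\frac32\Delta(G)\rfloor$, and Vizing~\cite{Vizing64} proved
that $\chi'(G)\le\Delta(G)+1$ when $G$ is simple. A multigraph of maximum degree
$\Delta$ is \emph{$\Delta$-critical} if it has no edge $\Delta$-coloring but each
of its proper subgraphs has one. Lower bounds on the density of these
multigraphs give sparsity conditions under which $\Delta$ colors suffice.

Vizing~\cite{Vizing68} conjectured in 1968 that a simple $\Delta$-critical graph
$G$ has average degree at least $\Delta-1+3/|V(G)|$. This fails when parallel
edges are allowed. For $1\le a<\Delta$, the triangle with edge multiplicities
$1$, $a$, and $\Delta-a$ is $\Delta$-critical and has average degree
$(2\Delta+2)/3$. Chen, Ma, Su, and Wang conjectured that no multigraph does
worse.

\begin{conj}[\cite{CMSW}]\label{conj:main}
Every $\Delta$-critical multigraph has average degree at least $(2\Delta+2)/3$.
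\end{conj}

We prove the conjecture for all $\Delta$. It is the case $k=\Delta(G)$ of the
following theorem.

\begin{thm}\label{thm:main}
Let $k\ge2$ and let $G$ be a multigraph with $\Delta(G)\le k$. If $G$ has no edge
$k$-coloring and every proper subgraph of $G$ has one, then
\[
|E(G)|\ge\frac{k+1}{3}\,|V(G)|.
\]
\end{thm}

Let $\mad(G)$ be the largest average degree of a subgraph of $G$. When
$\chi'(G)>\Delta(G)$, we may apply Theorem~\ref{thm:main} with $k=\chi'(G)-1$ to
a minimal subgraph with the same chromatic index. This gives the next result,
which contains Shannon's theorem because $\mad(G)\le\Delta(G)$.

\begin{cor}\label{cor:shannon}
Every multigraph $G$ satisfies
$\chi'(G)\le\max\{\Delta(G),\lfloor\frac32\mad(G)\rfloor\}$.
\end{cor}

Most earlier work concerns simple graphs. For these, Woodall~\cite{Woodall}
obtained the bound $(2\Delta+2)/3$ by discharging, and Cao and
Chen~\cite{CaoChen} raised it to $3\Delta/4-O(1)$. Thus
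Theorem~\ref{thm:main} gives nothing new for simple graphs, and it does not
settle Vizing's conjecture. For multigraphs, Chen, Ma, Su, and
Wang~\cite{CMSW} verified Conjecture~\ref{conj:main} for small $\Delta$,
proved weaker bounds in general, and extended Woodall's adjacency lemma; they
remark that this extension does not suffice for the conjecture. In the range
$k>\Delta(G)$, the structure of $G$ is governed by the Goldberg--Seymour theorem
of Chen, Jing, and Zang~\cite{CJZ}. That theorem does not cover $k=\Delta(G)$,
and we do not use it.

The difficulty lies with vertices of degree at most $k/3$. In a discharging
argument, such a vertex needs the surplus of up to two vertices of degree $k$.
In a multigraph nearly all of its edges may go to a single neighbor, so it has
to draw on vertices at distance two. There it competes with other vertices of
small degree, and the competition can involve arbitrarily many of its neighbors
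at once.

Our argument resembles the treatment of Meredith-type extensions by L.~Chen and
Shan~\cite{ChenShan}. They remove a vertex from a $3$-critical graph, keep its
edges as pendant edges, and record only the \emph{boundary state} of a coloring,
that is, which pendant edges agree in color. Criticality excludes the rainbow
state and supplies pair states~\cite[Theorem~2.11]{ChenShan}, and a Kempe change
on a path ending in a pendant edge turns one state into
another~\cite[Proposition~2.10]{ChenShan}. We consider similar states at a vertex $x$ of
degree at most $k/3$. A short route from a neighbor of $x$ to another vertex of
small degree allows the pair to be moved. Theorem~\ref{thm:system} shows that
enough such routes would produce a rainbow state, and this limits the competition
that $x$ can face.

\paragraph{Organization.}
Section~\ref{sec:states} recalls the fan lemma and develops the properties of
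pair states, ending with Theorem~\ref{thm:system}. Section~\ref{sec:proof}
proves Theorem~\ref{thm:main}. The charge needed by the vertices of small degree
is provided by Lemma~\ref{lem:small}, which is proved in
Subsection~\ref{sub:small}.

\paragraph{Conventions and notation.}
Multigraphs are finite and have no loops. From now on, $G$ and $k$ are as in
Theorem~\ref{thm:main}, a \emph{coloring} is an edge $k$-coloring, and
$c=(k-2)/3$.

\section{Preliminaries and properties of pair states}\label{sec:states}

We first derive two inequalities from the fan lemma, and then study the colorings
of $G$ after it has been cut open at one vertex.

\subsection{Preliminaries}\label{sub:prelim}

We write $d(v)$ and $N(v)$ for the degree and the set of neighbors of $v$ in $G$.
The number of edges between $u$ and $v$ is $\mu(u,v)$, and the \emph{deficiency}
of $v$ is $\df(v)=k-d(v)$. For a vertex set $Z$, the numbers $\mu(v,Z)$ and
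$\df(Z)$ are defined by summation. A color is \emph{present} at $v$ if an edge at
$v$ has that color, and \emph{missing} at $v$ otherwise. An
\emph{$(\alpha,\beta)$-chain} is a component of the subgraph formed by the edges
of colors $\alpha$ and $\beta$. To \emph{switch} a chain is to exchange the two
colors on it. If exactly one of $\alpha,\beta$ is missing at $w$, then
\emph{switching $(\alpha,\beta)$ at $w$} means switching the chain that starts
at $w$.

Fix a coloring of $G-e$, where $e$ joins $v$ and $u$. A \emph{multi-fan} at $v$ is
a sequence $(e_1,u_1,\ldots,e_p,u_p)$ with $e_1=e$ and $u_1=u$, in which the $e_i$
are distinct edges, $e_i$ joins $v$ and $u_i$, and for $i\ge2$ the color of $e_i$
is missing at some $u_j$ with $j<i$.

\begin{lem}[{\cite[Theorem~2.1]{SSTF}}]\label{lem:fan}
No color is missing at two distinct vertices of $\{v,u_1,\ldots,u_p\}$.
\end{lem}

\begin{lem}\label{lem:ineq}
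For any adjacent vertices $v$ and $u$ there is a set $Z$ with
$u\in Z\subseteq N(v)$ such that
\begin{enumerate}[(1)]
\item $\df(v)+\df(Z)+\mu(v,N(v)\setminus Z)\le k-2$, and
\item $\mu(v,u)+\mu(v,N(v)\setminus Z)\le k-1-\df(u)-\df(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Color $G-e$ for an edge $e$ joining $v$ and $u$, take a maximal multi-fan at $v$,
and let $Z=\{u_1,\ldots,u_p\}$. By Lemma~\ref{lem:fan}, exactly
$\df(v)+\df(Z)+2$ colors are missing somewhere in $Z\cup\{v\}$. By maximality,
none of them is on an edge from $v$ to $N(v)\setminus Z$. This gives (1). The
$\df(u)+1$ colors missing at $u$ are present at $v$, so they are on edges from $v$
to $Z\setminus\{u\}$. This gives (2).
\end{proof}

A vertex $v$ of $G$ is \emph{rich} if $\df(v)\le c$, and \emph{poor} otherwise. It
is \emph{small} if $d(v)\le k/3$, or equivalently $d(v)-1<c$. Small vertices are
poor. By Lemma~\ref{lem:ineq}, all degrees are at least $2$ and all neighbors of a
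small vertex are rich.

Let $G^+$ be obtained from $G$ by attaching $\df(v)$ new leaves to each rich
vertex $v$, so that rich vertices have degree $k$ in $G^+$. For rich $v$, let
$\ell(v)$ be the number of edges of $G^+$ from $v$ to poor vertices and new
leaves. The other $k-\ell(v)$ edges at $v$ go to rich vertices.

\subsection{Properties of pair states}\label{sub:pair}

Throughout this subsection, $x$ is a small vertex and $d=d(x)$. Split $x$ in $G^+$
into $d$ vertices of degree $1$, and call the resulting pendant edges the
\emph{$x$-edges}. The \emph{base} of an $x$-edge is its end in $N(x)$. No coloring
of the split multigraph is \emph{rainbow}, that is, gives the $x$-edges $d$
different colors, since $G$ has no coloring. A coloring in which they receive
exactly $d-1$ colors is a \emph{pair state} at $x$, and the two $x$-edges of equal
color form its \emph{pair}. Every $x$-edge $e$ lies in the pair of some pair
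state: color $G-e$, give $e$ a color missing at its base, and then color the edges
to the new leaves.

In a pair state, we write $\kappa$ for the color of the pair. The colors of the
other $d-2$ $x$-edges are \emph{locked}, and the remaining $k-d+1$ colors are
\emph{free}. A color is \emph{soft} if it is free or equal to $\kappa$.

A \emph{terminal} is a new leaf or a poor vertex other than $x$. It is
\emph{light} if it is a new leaf or a small vertex. A terminal misses at least
$\lceil(k-1)/3\rceil\ge d$ colors, and so it misses at least two soft colors. A
light terminal misses at least $k-d+1-k/3\ge d+1$ free colors.

An \emph{exit} is an edge between a rich vertex and a terminal. A \emph{route} from
$y\in N(x)$ is either an exit at $y$, or an edge of free color from $y$ to a rich
vertex $z$ followed by an exit at $z$. In the second case the first edge is the
\emph{bridge} of the route. A route is \emph{light} if its terminal is light. A
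family of routes is \emph{separated} if the bridges of different members have
different colors.

Let $\delta$ be free. The $(\kappa,\delta)$-chain containing one edge of the pair
also contains the other, since otherwise switching it gives a rainbow coloring.
Hence this chain does not end at a terminal, and we have the following.
\begin{enumerate}
\item[(K)] Switching $(\kappa,\delta)$ at a terminal changes no $x$-edge, and no
edge at the base of an edge of the pair.
\end{enumerate}

A route is \emph{ready} if it has no bridge or the color of its bridge is missing at
its terminal. It is \emph{prepared} if, in addition, $\kappa$ is missing at its
terminal. A route that starts at the base of an edge of the pair can be prepared as
follows. Let $w$ be its terminal and let $\beta$ be the color of its bridge, if any.
If $\kappa$ is present at $w$, switch $(\kappa,\delta)$ at $w$ for a free color
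$\delta\ne\beta$ missing at $w$. If $\beta$ is present at $w$, switch
$(\kappa,\beta)$ at $w$ and repeat the first operation. By (K), the $x$-edges and the
bridge keep their colors. If $w$ is light, the auxiliary colors $\delta$ can be
chosen outside any given set of at most $d$ colors that includes $\beta$.

The first lemma is a form of the known results on Kierstead paths with four
vertices; see~\cite{Kierstead} and~\cite[Chapter~3]{SSTF}. Part (2) of the second
lemma uses the same argument as the fork lemma of~\cite{CaoChen}. We prove the
versions that we need.

\begin{lem}\label{lem:locked}
If a route starts at the base of an edge $e$ of the pair, then its exit has a locked
color.
\end{lem}

\begin{proof}
Suppose that the exit $g$ has a soft color, and prepare the route. Only soft colors
are exchanged, so $g$ now has a free color $\gamma$. If there is no bridge, the
$(\kappa,\gamma)$-chain containing $e$ consists of $e$ and $g$. If there is a bridge,
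of color $\beta$, switch $(\kappa,\gamma)$ at the terminal. Then the
$(\kappa,\beta)$-chain containing $e$ consists of $e$, the bridge, and $g$. In both
cases the chain avoids the other edge of the pair, a contradiction.
\end{proof}

\begin{lem}\label{lem:local}
Let $y$ be the base of an edge $e$ of the pair. Then the following hold.
\begin{enumerate}[(1)]
\item We have $\ell(y)\le d-1$. Every edge of free color at $y$ goes to a rich vertex
$z$ with $\ell(z)\le d-1$.
\item Suppose that two routes from $y$, with terminals $w$ and $w'$, have different
exits of the same color. Then both routes have bridges. If $w$ is light, then $w'$ is
not light and $d(w')-1\ge 2c-(d-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:locked}, no exit at $y$ has a free color, and the same is true at a
rich vertex joined to $y$ by an edge of free color. No $x$-edge has a free color, and
only $d-1$ colors are not free. This proves (1).

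In (2), the common color $\alpha$ is locked; let $f$ be the $x$-edge of color
$\alpha$. Suppose that one route consists of an exit $g$ alone. Prepare it and switch
the chain formed by $e$ and $g$. The pair becomes $\{e,f\}$, the free colors are
unchanged, and the other route contradicts Lemma~\ref{lem:locked}.

Next suppose that a free color $\delta$ is missing at $w$ and $w'$ and is on neither
bridge. As $w\ne w'$, one of the $(\alpha,\delta)$-chains starting at $w$ and at $w'$
avoids $f$. Switching it again contradicts Lemma~\ref{lem:locked}. So at most two free
colors are missing at both terminals. If $w$ is light, at most $k/3-1$ free colors are
present at $w$. Since $\alpha$ is present at $w'$, at most $(d-2)+(k/3-1)+2$ colors
are missing at $w'$. Hence $w'$ has degree at least $2k/3-d+1>k/3$, and the last
inequality follows from $2k/3-1>2c$.
\end{proof}

We now show how a route moves the pair.

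\begin{lem}\label{lem:move}
Let $\{e,f\}$ be the pair, and let $R$ be a prepared route from the base of $e$ whose
exit has the locked color $\alpha$ of an $x$-edge $e'$. Then one of the following
moves gives a new pair state.
\begin{enumerate}[(1)]
\item A \emph{pivot}: a $(\kappa,\alpha)$-chain is switched and the pair becomes
$\{e,e'\}$. The free colors do not change.
\item An \emph{advance}: $R$ has a bridge, of color $\beta$; a
$(\kappa,\alpha)$-chain is switched, and then $\kappa$ and $\beta$ are exchanged on
the three edges of $e$ and $R$. The pair becomes $\{f,e'\}$, the colors $\kappa$ and
$\alpha$ are both soft, and every free color other than $\beta$ stays free.
\end{enumerate}
\end{lem}

\begin{proof}
Switch $(\kappa,\alpha)$ at the terminal of $R$. The chain contains at most one
$x$-edge. If it contains $e$, as it does when $R$ has no bridge, we have made a pivot.
Otherwise $e$, the bridge, and the exit now have colors $\kappa,\beta,\kappa$ and form
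a whole chain, which we switch. The result is not rainbow, so the first chain
contained $f$ or $e'$, and we have made an advance.
\end{proof}

\begin{lem}\label{lem:track}
Let $e_0,\ldots,e_j$ be distinct $x$-edges of which exactly $e_0$ is in the pair. Let
$R_0,\ldots,R_j$ be a separated family of routes, where $R_i$ starts at the base of
$e_i$. Suppose that, for $i<j$, the route $R_i$ is light and its exit has the color of
$e_{i+1}$. Let $g$ be the exit of $R_j$. Then neither of the following holds.
\begin{enumerate}[(1)]
\item $R_j$ is light and $g$ has a soft color.
\item $g$ has a free color that is on none of the bridges.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $j$; the case $j=0$ is Lemma~\ref{lem:locked}. Let $j\ge1$,
suppose that (1) or (2) holds, and let $\beta$ be the color of the bridge of $R_0$, if
any. There are at most $j+1\le d-1$ bridges.

We may assume that $g$ has a free color $\gamma\ne\beta$. This is clear under (2).
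Under (1), let $w$ be the terminal of $R_j$, and call a free color \emph{spare} if it
is missing at $w$ and is on no bridge; there always is one. If $g$ has color $\beta$,
make $\kappa$ missing at $w$ by using a spare color, and switch $(\kappa,\beta)$ at
$w$. If $g$ has, or now has, color $\kappa$, switch $\kappa$ and a spare color at $w$.
By (K) and separation, no bridge changes color.

Prepare $R_0$ with auxiliary colors different from $\gamma$ and from all bridge
colors, and apply Lemma~\ref{lem:move}. Now $e_1$ is in the pair. The edges
$e_2,\ldots,e_j$ and the routes $R_1,\ldots,R_j$ keep their colors, and $\gamma$ and
the colors of their bridges are still free. This contradicts the induction hypothesis.
\end{proof}

A \emph{system} in a pair state consists of a set $F$ of $x$-edges containing the pair,
an \emph{exceptional} edge $f^*\in F$, and a light route $R_e$ from the base of $e$ for
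each $e\in F\setminus\{f^*\}$. We require that the exits of these routes are distinct,
and that each has a free color or the color of an edge of $F$. A system is
\emph{minimal} if no system in the same state has a smaller edge set contained in $F$
and uses only routes of the given one, possibly assigned to other edges.

The \emph{track} of an edge of the pair is the sequence that starts with this edge and
proceeds from $e$ to the $x$-edge that has the color of the exit of $R_e$. It stops when
it reaches $f^*$, when the exit has a soft color, or when the next edge has already
occurred.

\begin{lem}\label{lem:shape}
In a minimal system, $F$ is the union of the two tracks. If no exit of the system has a
soft color, then the following also hold.
\begin{enumerate}[(1)]
\item If $f^*$ is not in the pair, then both tracks end at $f^*$ and they have no other
common edge.
\item At most two routes start at any one vertex.
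\end{enumerate}
\end{lem}

\begin{proof}
The union of the tracks carries a system, once we discard one route if $f^*$ is not in
the union. This proves the first assertion.

Suppose that $f^*$ is not in the pair. A track that avoids $f^*$, together with the other
edge of the pair as exceptional edge, would carry a smaller system. So both tracks end at
$f^*$. If they met earlier, we could cut both at their first common edge and make that
edge exceptional. This proves (1).

For (2), we divide $F\setminus\{f^*\}$ into two sequences. If $f^*$ is not in the pair,
we take the two tracks without $f^*$. Otherwise $F\setminus\{f^*\}$ is a track
$e_0,\ldots,e_j$ whose last exit has the color of some $e_i$ with $i\ge1$, and we take
$e_0,\ldots,e_{i-1}$ and $e_i,\ldots,e_j$. In each sequence, the color of an edge other
than the first is on only one exit of the system, that of its predecessor. Suppose that
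$e$ precedes $e'$ in one sequence and has the same base. Delete the edges after $e$ up to
and including $e'$, and assign $R_{e'}$ to $e$. This gives a smaller system. Hence the
bases within each sequence are distinct, which proves (2).
\end{proof}

\begin{thm}\label{thm:system}
No pair state at $x$ has a system whose routes are separated.
\end{thm}

\begin{proof}
Suppose otherwise, and call a separated system \emph{optimal} if $|F|$ is minimum over
all pair states. An optimal system is minimal. By Lemmas~\ref{lem:shape}
and~\ref{lem:track}, none of its exits has a soft color.

Let $e\ne f^*$ be in the pair of an optimal system. Preparing $R_e$ with auxiliary colors
that are on no bridge gives an optimal system again, and it does not affect which of the
other routes are ready. Now apply Lemma~\ref{lem:move} to $R_e$. After an advance, the
other routes would form a separated system on $F\setminus\{e\}$, because none of their
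edges has the color $\beta$. So the move is a pivot. It gives an optimal system with the
same ready routes, and the former partner of $e$ has left the pair.

In particular, there is an optimal system in which $f^*$ is not in the pair. Among these,
choose one with as many ready routes as possible. By the preceding paragraph, the routes
of both edges of the pair are ready in every such system.

Let $\alpha$ be the color of $f^*$. By Lemma~\ref{lem:shape}(1), the last routes $R$ and
$R'$ on the two tracks have different exits of color $\alpha$. Their terminals $w$ and
$w'$ are therefore distinct, and at least
\[
k-d+1-2(k/3-1)\ge3
\]
free colors are missing at both. Choose such a color $\delta$ that is on neither $R$ nor
$R'$. By symmetry, we may assume that the $(\alpha,\delta)$-chain $P$ starting at $w$
avoids $f^*$.

Let $e_0,\ldots,e_j,f^*$ be the track with $R=R_{e_j}$. If $j\ge1$, prepare $R_{e_0}$ with
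an auxiliary color different from $\delta$ and from all bridge colors, and pivot. Since
$R_{e_0}$ was ready, the color classes of $\alpha$ and $\delta$ do not change. The new
system also satisfies our extremal choice, and it has the track $e_1,\ldots,e_j,f^*$.
Repeating this, we reach a pair state in which $e_j$ is in the pair and $P$ is still a
chain. Switching $P$ changes no $x$-edge, keeps the color of the bridge of $R$, and gives
the exit of $R$ a free color. This contradicts Lemma~\ref{lem:locked}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For a rich vertex $y$ and a poor neighbor $x$ of $y$, put
\[
\pi(y,x)=\min\Bigl\{1,\ \frac{c-\df(y)}{d(x)-1-\df(y)}\Bigr\},
\qquad\text{and let}\qquad
\rho(y)=c-\df(y)-\sum_{x\in N(y)\text{ poor}}\mu(y,x)\,\pi(y,x).
\]
The denominator is at least $\mu(y,x)$ by Lemma~\ref{lem:ineq}(2). If $x$ is small, then
$\pi(y,x)=1$. Otherwise $d(x)-1\ge c$, so $\pi(y,x)$ equals the fraction and is at most
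$c/(d(x)-1)$. Note that $\rho(y)\ge c-\ell(y)$. The following lemma, proved in
Subsection~\ref{sub:small}, takes care of the small vertices.

\begin{lem}\label{lem:small}
We have
\[
\sum_{y\text{ rich}}\max\{\rho(y),0\}\ \ge\ \sum_{x\text{ small}}2\bigl(c-d(x)+1\bigr).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each vertex $v$ the charge $c-\df(v)=d(v)-\frac23(k+1)$. It suffices to move the
charge so that no vertex is negative. A poor vertex $x$ has to receive
$\df(x)-c=2c+2-d(x)$.

A rich vertex $y$ with $\rho(y)\ge0$ sends $\pi(y,x)$ along each edge to a poor vertex $x$,
and is left with $\rho(y)$. Suppose that $\rho(y)<0$, and let $x$ be a poor neighbor of $y$
of least degree. Then $y$ has more than $d(x)-1-\df(y)$ edges to poor vertices. Apply
Lemma~\ref{lem:ineq} with $v=y$ and $u=x$. By part (2), the set $Z$ contains a second poor
vertex $w$, and by part (1) it contains no third. In this case $y$ sends $\df(x)-c$ to $x$,
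sends $\df(w)-c$ to $w$, and sends the usual amounts to its other poor neighbors. By
part (1), the total is at most
\[
\df(x)+\df(w)-2c+\mu(y,N(y)\setminus Z)\le c-\df(y).
\]
Finally, by Lemma~\ref{lem:small}, the rich vertices with $\rho(y)\ge0$ can give each small
vertex $x$ a further $2(c-d(x)+1)$. No rich vertex is now negative.

Let $x$ be poor. We may assume that $x$ receives $\pi(y,x)$ along every edge from a rich
vertex $y$, since otherwise it has received $\df(x)-c$ from one neighbor.

\medskip
\noindent\textbf{Case 1: $x$ is small.}
All neighbors of $x$ are rich, so $x$ receives $d(x)+2(c-d(x)+1)=2c+2-d(x)$.

\medskip
\noindent\textbf{Case 2: $x$ is not small.}
Let $D=d(x)-1\ge c$, and let $b_y=\min\{\df(y),c\}$ for $y\in N(x)$. Then $x$ receives
\[
\sum_{y\in N(x)}\mu(x,y)\frac{c-b_y}{D-b_y}
=\frac{(D+1)c}{D}-\frac{D-c}{D}\,S,
\qquad\text{where}\quad S=\sum_{y\in N(x)}\mu(x,y)\frac{b_y}{D-b_y}.
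\]
Apply Lemma~\ref{lem:ineq} with $v=x$ and a neighbor $u$ of largest deficiency. By
part (2), at most $D-\df(u)$ edges join $x$ to $\{u\}\cup(N(x)\setminus Z)$, so these
vertices together contribute at most $\df(u)$ to $S$. Each $y\in Z\setminus\{u\}$
contributes at most $\df(y)$, because $\mu(x,y)\le D-\df(y)$. By part (1),
$S\le\df(Z)\le k-2-\df(x)=D-1$. Hence $x$ receives at least
\[
\frac{(D+1)c-(D-c)(D-1)}{D}=2c+1-D=2c+2-d(x).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}\label{sub:small}

For a small vertex $x$, put
\[
D_x=d(x)-1,\qquad n_x=k-D_x,\qquad \varepsilon_x=c-D_x>0.
\]
Each rich vertex $v$ divides $\max\{\rho(v),0\}$ into equal \emph{shares}, one for each of
its $k-\ell(v)$ edges to rich vertices, if there are any. We hand out the shares so that
every small vertex $x$ receives at least $2\varepsilon_x$. Step~1 gives the rule. Step~2
treats a small vertex that can collect both shares on most edges at one of its neighbors,
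and Steps~3--5 use Theorem~\ref{thm:system} to treat all the others.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Fix a pair state $\varphi_x$ at every small vertex $x$.

\medskip
\noindent\textbf{Step 1: Owners, links, and the distribution of the shares.}
For a rich vertex $v$, let $W(v)$ be the number of edges from $v$ to small vertices. A small
vertex $x$ \emph{dominates} $v$ if $2\mu(x,v)>W(v)$. Such an $x$ is unique, and we call
$m(v)=2\mu(x,v)-W(v)$ the \emph{margin} of $v$; thus $1\le m(v)\le\mu(x,v)$. We say that $x$
\emph{owns} $v$ if $x$ dominates $v$ and no exit at $v$ has a free color in $\varphi_x$.

Let $x$ own $v$. The $n_x$ edges at $v$ whose colors are free in $\varphi_x$ are
\emph{active at $v$}, and they all go to rich vertices. The number of other edges from $v$
to rich vertices is $s(v)=D_x-\ell(v)\ge0$. Each share of $v$ is at least
\begin{equation}\label{eq:share}
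\frac{c-\ell(v)}{k-\ell(v)}=\frac{\varepsilon_x+s(v)}{n_x+s(v)}
\ge\frac{\varepsilon_x}{n_x}+\frac{2s(v)}{3n_x},
\end{equation}
where the inequality holds because the left side is at most $1/3$.

For vertices $u,v$ with different owners, let $L(u,v)$ be the set of edges joining them that
are active at both ends, and let $\lambda(u,v)=|L(u,v)|$. A nonempty set $L(u,v)$ is a
\emph{link}. An owned vertex $v$ is \emph{strong} if
\begin{equation}\label{eq:strong}
\sum_{u:\ \lambda(u,v)\ge1}\min\{\lambda(u,v)-1,\ m(u)\}<m(v).
\end{equation}
A strong vertex $v$ \emph{captures} the link $L(u,v)$ if $\lambda(u,v)>m(u)$. In this case
$m(u)<m(v)$, so $\min\{\lambda(u,v)-1,m(v)\}\ge m(u)$ and $u$ is not strong. The two shares
on an edge are handed out as follows.
\begin{enumerate}[(i)]
\item If the edge is in a captured link, both go to the owner of the capturing end.
\item If the edge is in an uncaptured link, then for each end, its owner $x$ takes
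$\varepsilon_x/n_x$ from the share of that end, and the rest of this share goes to the owner
of the other end.
\item If the edge is in no link but is active at an end, both go to the owner of that end.
\end{enumerate}
For the rest of the proof we fix a small vertex $x$, write $d=d(x)$, and drop the subscripts
from $D_x,n_x,\varepsilon_x$.

\medskip
\noindent\textbf{Step 2: If $x$ owns a strong vertex $y$, then $x$ receives at least
$2\varepsilon$.}
Put $s=s(y)$, $h=2c-D$, and $\sigma=\varepsilon/h$. From
$(k-D)(2c-D)-2k(c-D)=D(k-2c+D)\ge0$ we get $\sigma\le n/(2k)\le1/2$.

Let $\psi$ be a pair state at $x$ in which $y$ is the base of an edge of the pair. In this
step, colors refer to $\psi$. Let $A$ be the set of edges that are active at $y$ and have a
free color. By Lemma~\ref{lem:local}(1), $A$ is the intersection of two $n$-subsets of the
$n+s$ edges from $y$ to rich vertices, so $|A|\ge n-s$. Let $A'$ consist of the edges of $A$
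that are not in uncaptured links. As $y$ is strong, $x$ receives both shares on every edge
of $A'$.

For each uncaptured link $L(y,u)$ we have $\lambda(y,u)\le m(u)$, so we can \emph{mark}
exactly $|A\cap L(y,u)|$ edges from $u$ to its owner. The marked edges are exits of light
routes from $y$. By Lemmas~\ref{lem:locked} and~\ref{lem:local}(2), they have distinct locked
colors, none of which is on an exit at $y$. Call a marked edge \emph{relevant} if its color
is on an edge joining $x$ and $y$, and let $b$ be the number of relevant edges. Then
$b\le\ell(y)=D-s$. The color of any other marked edge is on one of the $s$ edges from $y$ to
rich vertices whose color is not free. Hence $|A\setminus A'|\le b+s$, and
\[
|A'|\ge N:=n-2s-b.
\]
Since $s+b\le D<c$ and $k=3c+2$, we have
\begin{equation}\label{eq:N}
N\ge h-s\qquad\text{and}\qquad N\ge k-3D+b\ge3\varepsilon+b.
\end{equation}

Consider an edge of $A'$ from $y$ to $z$. Let $b_z$ be the number of relevant edges at $z$,
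and let $t=D-\ell(z)$, which is nonnegative by Lemma~\ref{lem:local}(1). Exactly $t$ edges
from $z$ to rich vertices have a color that is not free. The colors of the $b-b_z$ relevant
edges not at $z$ are on no edge joining $x$ and $z$, so at least $b-b_z-t$ of them are on
exits at $z$. By Lemma~\ref{lem:local}(2), the terminal $w'$ of such an exit is not light and
satisfies $\pi(z,w')\le c/h=1-\sigma$. Therefore
\[
\rho(z)\ge\varepsilon+t+(b-b_z-t)\sigma\ge\varepsilon+(b-b_z)\sigma+t/2.
\]
The vertex $z$ has $n+t$ shares, and $\varepsilon+b\sigma\le c\le n/2$. So each share of $z$
is at least $(\varepsilon+(b-b_z)\sigma)/n$.

If $b_z>0$, then $L(y,z)$ is an uncaptured link with at least $b_z$ edges. The edges of $A'$
at $z$ are then not active at $z$, so there are at most $s(z)$ of them, and the term
$-b_z\sigma/n$ costs at most $s(z)b_z\sigma/n\le s(z)b_z/(2k)$ in total. By (ii)
and~\eqref{eq:share}, $x$ receives at least $2s(z)b_z/(3k)$ from the shares of $z$ on
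$L(y,z)$, which makes up for this. Hence $x$ receives at least $N(\varepsilon+b\sigma)/n$ from
vertices other than $y$.

From the shares of $y$, it receives at least $\varepsilon/n$ on each of the $n$ active edges,
and by~\eqref{eq:share} a further $2s/(3n)$ on each edge of $A'$. Using~\eqref{eq:N} and
$h\sigma=\varepsilon$, we find that the total is at least
\begin{align*}
\varepsilon+\frac Nn\Bigl(\frac{2s}3+\varepsilon+b\sigma\Bigr)
&\ge\varepsilon+\frac1n\Bigl(\frac{2sN}3+(n-2s-b)\varepsilon+(h-s)b\sigma\Bigr)\\
&=2\varepsilon+\frac sn\Bigl(\frac{2N}3-2\varepsilon-b\sigma\Bigr)\ \ge\ 2\varepsilon.
\end{align*}

\medskip
\noindent\textbf{Step 3: The remaining case.}
Suppose now that $x$ owns no strong vertex and, for a contradiction, that $x$ receives less
than $2\varepsilon$. From here on, colors refer to $\varphi_x$. Let $y_1,\ldots,y_p$ be the
vertices owned by $x$, where $p\ge0$, and let $m_i=m(y_i)$. Let $a_i$ be the number of edges
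at $y_i$ that lie in captured links, and choose the order so that $a_1\le\cdots\le a_p$. Each
captured link at $y_i$ is captured by its other end and has at least $m_i+1$ edges. From the
shares of $y_i$, the vertex $x$ receives at least $(n-a_i)\varepsilon/n$. Hence
\begin{equation}\label{eq:a}
a_1+\cdots+a_i>(i-2)n\quad\text{for }1\le i\le p,
\qquad\text{where}\quad n\ge2d+1.
\end{equation}

Call a vertex \emph{open} if $x$ dominates it but does not own it. At each open vertex choose
an exit of free color, and let $\Gamma$ be the set of colors of these exits. Then
\begin{equation}\label{eq:budget}
|\Gamma|+m_1+\cdots+m_p\le d.
\end{equation}

A \emph{request} from $y_i$ to $u$ is a nonempty subset of a link $L(y_i,u)$; it lists the
possible bridges of one route. A \emph{selection} for a family of requests picks one edge from
each request so that the picked edges have different colors. In Step~4 we construct a family
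of requests, with repetitions allowed, that has the following properties.
\begin{enumerate}
\item[(R1)] There are $m_i$ requests from $y_i$, except that for at most one $i$ there are
$m_i-1$.
\item[(R2)] There are at most $m(u)$ requests to any vertex $u$.
\item[(R3)] Every subfamily with at most two requests from each $y_i$ has a selection.
\item[(R4)] For every $\gamma\in\Gamma$, every subfamily with at most one request from each
$y_i$ has a selection that avoids $\gamma$.
\end{enumerate}

\medskip
\noindent\textbf{Step 4: Choice of the requests.}
We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $p\le2$ or $a_3>d$.}
If $p=0$, we take no requests. Otherwise, as $y_1$ is not strong, there are integers
$0\le q_u\le\min\{\lambda(y_1,u)-1,m(u)\}$, one for each link at $y_1$, with sum $m_1$. For
each $u$ with $q_u\ge1$, take $q_u$ copies of the following subset of $L(y_1,u)$: a set of
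$q_u$ edges with colors outside $\Gamma$ if there is one, and any set of $q_u+1$ edges
otherwise. These requests contain at most $m_1$ colors outside $\Gamma$.

If $p\ge2$, then $a_2>0$ by~\eqref{eq:a}. Take $m_2-1$ copies of a set of $m_2+1$ edges from a
captured link at $y_2$. For $i=3,\ldots,p$, take $m_i$ requests that each consist of a single
edge of a captured link at $y_i$. Choose them one by one, each with a color that is neither in
$\Gamma$ nor in an earlier request. This is possible, since by~\eqref{eq:budget} at most $d$
colors are excluded at any time, while $a_i>d$.

For (R3) and (R4), pick edges for $y_1$ first; a single request from $y_1$ always contains an
edge whose color is not $\gamma$. At most two colors are then excluded for $y_2$, whose
requests have two edges to spare. The one-edge requests cause no conflict.

\smallskip
\noindent\emph{Case 2: $p\ge3$ and $a_3\le d$.}
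By~\eqref{eq:a}, we have $a_1>0$ and $a_3\ge(2d+2)/3$, and $a_i\ge2n+1-3d\ge d+3$ for $i\ge4$.
We no longer need $a_1\le a_2$, so we may assume that $m_1\ge m_2$. Put
\[
(q_1,q_2,q_3)=
\begin{cases}
(m_1,\,m_2-1,\,m_3)&\text{if }m_2\le2,\\
(m_1,\,m_2,\,m_3-1)&\text{if }m_2\ge3.
\end{cases}
\]
For $i=1,2$ choose a captured link at $y_i$ and a set $Q_i$ of $\min\{2,q_i\}$ of its colors.
We can make $Q_1$ and $Q_2$ disjoint, as the second link has at least $m_2+1\ge|Q_2|+2$ edges.
Let $Q=Q_1\cup Q_2$ and $q=|Q|$. The values $q=1,2,3,4$ correspond, in this order, to
\[
m_1=m_2=1,\qquad m_1>m_2=1,\qquad m_2=2,\qquad m_2\ge3.
\]

Let $r=2$ if $q=1$ or $q_3\ge2$, and let $r=1$ otherwise. We claim that some captured link at
$y_3$ has a set $Q_3$ of $r$ colors outside $Q$. Since $d\ge m_1+m_2+m_3\ge q+2$, we have
$a_3\ge(2q+6)/3>q$, which settles the case $r=1$. Let $r=2$. For $q=1,2,3,4$ we then have
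$m_3\ge1,2,2,3$, hence $d\ge3,5,6,9$, and hence $a_3\ge3,4,5,7$. Thus $2m_3>q$ and
$a_3\ge q+2$. If the claim failed, each captured link at $y_3$ would have at least $m_3$ colors
in $Q$. Different links at $y_3$ have no common color, so there would be only one such link,
and $a_3\le q+1$. This proves the claim.

For $i=1,2,3$, take $q_i$ copies of a set of $m_i+1$ edges of the chosen link at $y_i$ whose
colors include $Q_i$. For $i\ge4$, take one-edge requests as in Case~1; now at most $d+2$
colors are excluded at any time. The disjoint sets $Q_1,Q_2,Q_3$ give (R3).

For (R4), give a color in $Q_i\setminus\{\gamma\}$ to each $y_i$ with $i\le3$ that needs one.
This fails only if $Q_i=\{\gamma\}$ for some $i$. In that case give $y_i$ another color $\beta$
of its request. If $\beta$ was given to some $y_l$ with $|Q_l|=2$, then $y_l$ takes the other
color of $Q_l$. Two of the sets $Q_i$ are singletons only if they are $Q_2$ and $Q_3$, and then
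$|Q_1|=2$ and the request from $y_2$ has three colors. If in this situation $i=2$, choose
$\beta\notin Q_3$. If $i=3$ and $\beta$ was given to $y_2$, then $y_2$ takes a color of its
request other than $\gamma$ and $\beta$, and $y_1$ avoids this color within $Q_1$. So (R4) holds.

\smallskip
In both cases (R1) is clear. There are at most $\min\{\lambda(y_i,u)-1,m_i\}$ requests within
any link $L(y_i,u)$, so (R2) follows from~\eqref{eq:strong} when $u$ is strong. If $u$ is not
strong, the only requests to $u$ are the $q_u\le m(u)$ requests from $y_1$ in Case~1.

\medskip
\noindent\textbf{Step 5: The requests give a separated system.}
A rich vertex $v$ has $W(v)-\mu(x,v)$ exits to small vertices. This number is $\mu(x,v)-m(v)$ if
$x$ dominates $v$. It is at least $\mu(x,v)$ otherwise, and at least $\mu(x,v)+m(v)$ if another
small vertex dominates $v$.

We assign light routes to the neighbors of $x$ that are not open. A neighbor $y$ not dominated by
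$x$ gets $\mu(x,y)$ routes without a bridge. The vertex $y_i$ gets $\mu(x,y_i)-m_i$ routes without
a bridge and one route for each of its requests, with the bridge in that request. By (R2) and the
counts above, all these routes can be given distinct exits. By (R1), each such neighbor $y$ has
$\mu(x,y)$ routes, except that one of them may have one route fewer.

Let $Y$ be the smallest set of neighbors of $x$ that contains the bases of the pair and has the
following property: if the exit of a route assigned to a vertex of $Y$ has the locked color of an
$x$-edge, then the base of this edge is in $Y$.

Suppose that some vertex of $Y$ is open or has an assigned route whose exit has a soft color. Take
a shortest sequence of routes leading from a base of the pair to such a vertex. Append the route
with the soft exit or, if the vertex is open, its chosen exit, whose color $\gamma$ is in $\Gamma$.
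These routes start at distinct vertices. By (R3), or by (R4) if the last vertex is open, their
bridges can be chosen so that they contradict Lemma~\ref{lem:track}.

Hence no vertex of $Y$ is open, and every exit assigned to a vertex of $Y$ has the locked color of
an $x$-edge with base in $Y$. These $x$-edges and routes form a system, after one route is
discarded if necessary. Pass to a minimal system within it. By Lemma~\ref{lem:shape}(2), at most
two of its routes start at each vertex. By (R3), the bridges can therefore be chosen so that the
routes are separated. This contradicts Theorem~\ref{thm:system}.

So every small vertex $x$ receives at least $2\varepsilon_x$, and the lemma follows.
\end{proof}

\section*{Declaration of Use of AI Tools}

This paper, including its proofs, was produced by an AI system. No step relies on a computer
calculation.

\end{document}
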